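\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\tam}{\mathcal{T}}
\newcommand{\chain}{\mathcal{C}}
\newcommand{\nofull}{\mathcal{N}}

\begin{document}

\title{A decomposition of maximal chains in the Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson proved that the number of maximal chains of length $n+i$ in the Tamari lattice $\tam_n$ is a polynomial in $n$ of degree $3i+3$, and expressed it in terms of the chains with no plus-full-sets. We give a short proof. Writing vertices as words, we cut each maximal chain into irreducible chains that can be interleaved freely. A maximal chain thereby becomes a set partition with an irreducible chain on each block. The plus-full-sets are the singleton blocks, and the leading term comes from partitions into triples. The same description proves the two product formulas that Nelson conjectured.
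\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice $\tam_n$ orders the bracketings of $n+1$ letters by one-way applications of the associative law \cite{Tam62,HT72}. Its vertices are counted by the Catalan numbers, but no closed formula is known for its maximal chains, whose lengths run from $n-1$ to $\binom n2$ \cite{Mar92}. Fishel and Nelson counted the longest chains by means of shifted tableaux \cite{FN14}. Their result has since been extended to tubing lattices of lollipop graphs \cite{DF24} and to ornamentation lattices \cite{BCLT26}. This note concerns the short chains.

\begin{defn}
For $i\ge-1$ and $n\ge1$, let $\chain_i(n)$ denote the set of maximal chains of $\tam_n$ that have length $n+i$.
\end{defn}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Length & $\tam_1$ & $\tam_2$ & $\tam_3$ & $\tam_4$ & $\tam_5$ & $\tam_6$ & $\tam_7$\\ \hline\hline
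$n-1$ & 1 & 1 & 1 & 1 & 1 & 1 & 1\\ \hline
$n$ & & & 1 & 4 & 10 & 20 & 35\\ \hline
$n+1$ & & & & 2 & 22 & 112 & 392\\ \hline
\end{tabular}
\medskip
\caption{Some values of $\#\chain_i(n)$, from \cite{Nel17}}
\label{tab}
\end{table}

Nelson \cite[Theorem 5.9]{Nel17} showed that $\#\chain_i(n)$ is a polynomial in $n$ of degree $3i+3$. He gave its expansion in binomial coefficients, in which the coefficients count chains with no ``plus-full-sets''. His proof, the only one we know of, builds a map on tableaux in several stages and shows that it inserts one plus-full-set bijectively. He then iterates the map, and finds the degree by a separate counting argument and an explicit construction.

We prove the whole theorem, restated as Theorem \ref{thm:main}, from one bijection, which is concatenation of words. The notions of full-set and plus-full-set are Nelson's, as is the idea of sorting chains by their plus-full-sets. The new step is to cut a chain at \emph{all} of its full-sets at once. The pieces turn out to be independent, so no insertion or iteration is needed, and the degree can be read off from the smallest pieces. We use no result of \cite{Nel17}. The only fact we quote about $\tam_n$ is its covering relation.

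Section \ref{sec:prelim} recalls that relation, and Section \ref{sec:words} rewrites it as a rule on words. Section \ref{sec:decomp} contains the bijection, Theorem \ref{thm:decomp}. In Section \ref{sec:formula} we deduce Nelson's theorem, and then his conjecture \cite[Conjecture 5.10]{Nel17} as Corollary \ref{cor:conj}.

\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$. We take the vertices of $\tam_n$ to be the \emph{Dyck paths} from $(0,0)$ to $(n,n)$, that is, the paths of north steps $N$ and east steps $E$ that stay weakly above the diagonal $y=x$. Number the north steps $1,\dots,n$ in order.

Reading $N$ and $E$ as parentheses, each north step $a$ is \emph{closed} by one east step. The subpath from north step $a$ through that east step is the \emph{prime subpath} $P_a$. Two prime subpaths are nested or share no step. The maximal ones are the \emph{factors} of the path, and $P_a$ is a factor exactly when north step $a$ starts on the diagonal.

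\begin{prop}[{\cite[Proposition 2.1]{BB09}}]
The paths that cover a given path in $\tam_n$ are obtained by choosing an east step directly followed by a north step $b$, and exchanging that east step with $P_b$.
\end{prop}

We call such an exchange a \emph{move}. A maximal chain of length $\ell$ is a sequence of moves, made at \emph{times} $1,\dots,\ell$, that leads from $\hat0=(NE)^n$ to $\hat1=N^nE^n$.

The region above a path is a Young diagram, with rows numbered from the top. Row $n+1-a$ has one box for each east step before north step $a$. Thus $\hat0$ is the staircase $(n-1,\dots,1)$ and $\hat1$ is empty. The \emph{outer box} $(k,n-k)$, for $k\in[n-1]$, is present exactly when north step $n+1-k$ starts on the diagonal. A move deletes the last box from the row of each north step of $P_b$.

\section{Representation of maximal chains by words}\label{sec:words}

We record a path by the heights of its prime subpaths. This is the classical bracketing or scope sequence \cite{HT72,BW97}, which also appears in \cite[Section 3]{Nel17}. We make one change, which will let us concatenate words.

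\begin{defn}
For a path in $\tam_n$, let $h_a=\infty$ if $P_a$ contains north step $n$. Otherwise let $h_a$ be the number of north steps of $P_a$. The \emph{word} of the path is $h_1\cdots h_{n-1}$, and its \emph{width} is $n-1$. The entry $h_n=\infty$ is understood but not written. Position $a$ \emph{points to} $a+h_a$.
\end{defn}

The east steps between north steps $b-1$ and $b$ close precisely the positions that point to $b$, so the word determines the path. The words of $\hat0$ and $\hat1$ are $1\cdots1$ and $\infty\cdots\infty$. Since prime subpaths are nested,
\begin{equation}\label{eq:nest}
\text{if $a<d$, $h_a$ is finite and $h_d=\infty$, then $a+h_a\le d$.}
\end{equation}

\begin{lem}\label{lem:move}
On words, the moves are given by the following rule. Choose a position $a$ that is the leftmost one pointing to some $b<\infty$, and replace $h_a$ by $h_a+h_b$.
\end{lem}

\begin{proof}
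North step $b$ directly follows an east step if and only if some position points to $b$. That east step closes the leftmost such position $a$. The exchange puts $P_b$ inside $P_a$, and every other prime subpath keeps its set of north steps.
\end{proof}

So a maximal chain is a way of getting from $1\cdots1$ to $\infty\cdots\infty$ by this rule, and entries never decrease along it. For example, the two maximal chains of $\tam_3$ are $11\to1\infty\to\infty\infty$ and
\begin{equation}\label{eq:triple}
11\to21\to\infty1\to\infty\infty.
\end{equation}

\section{Plus-full-sets and a decomposition of maximal chains}\label{sec:decomp}

We first recall Nelson's definition and translate it into words.

\begin{defn}[{\cite[Definitions 3.2, 4.1 and 5.2]{Nel17}}]
Given a maximal chain of length $\ell$ in $\tam_n$, label the boxes deleted at time $t$ with $\ell+1-t$. The boxes with label $r$ form a \emph{full-set} if the highest is in row $1$ and the lowest is an outer box $(k,n-k)$. They form a \emph{plus-full-set} if, moreover, $k=n-1$ or the box $(k+1,n-k-1)$ has a label less than $r$. Let $\nofull_i(n)$ be the set of chains in $\chain_i(n)$ with no plus-full-set.
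\end{defn}

The \emph{front} of a word is the least $f\in[n]$ with $h_f=\infty$. Equivalently, $P_f$ is the last factor of the path. Along a maximal chain the front decreases weakly from $n$ to $1$. Call a move \emph{full} if it lowers the front.

\begin{prop}\label{prop:front}
A move deletes a full-set if and only if it is full. It deletes a plus-full-set if and only if it lowers the front by exactly one.
\end{prop}

\begin{proof}
Let $a,b$ be as in Lemma \ref{lem:move}, and let $f$ be the front before the move. The deleted boxes form a full-set exactly when $P_b$ contains north step $n$ and starts on the diagonal, that is, when $b=f$. In that case the front drops to $a$. Conversely, if the front drops, then $a<f$ and $h_b=\infty$. Hence $b\ge f$, and \eqref{eq:nest} gives $b=f$.

Suppose $b=f$. The additional condition says that $b=2$ or that the outer box in the row of north step $b-1$ is still present. Equivalently, north step $b-1$ starts on the diagonal. That step lies in the factor $P_a$, so this happens exactly when $a=b-1$.
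\end{proof}

\begin{defn}
A maximal chain is \emph{irreducible} if it has exactly one full move. Equivalently, its width is positive and the first entry to become infinite is $h_1$.

An \emph{assembly} of length $\ell$ is a partition of the set $[\ell]$ together with, for each block $B$, an irreducible chain of length $\#B$. These chains are its \emph{components}, and its \emph{width} is the sum of their widths. The empty assembly has length and width $0$.
\end{defn}

To \emph{run} an assembly, let each component make its moves at the times in its block. Place the components side by side so that their full moves occur in order from right to left, and at each time concatenate their current words.

For example, put the chain \eqref{eq:triple} on $\{1,3,4\}$ and the chain $1\to\infty$ on $\{2\}$. Their full moves occur at times $3$ and $2$, so the second goes on the right, and we obtain
\[
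11\,|\,1\ \to\ 21\,|\,1\ \to\ 21\,|\,\infty\ \to\ \infty1\,|\,\infty\ \to\ \infty\infty\,|\,\infty .
\]

\begin{thm}\label{thm:decomp}
Running is a bijection from the assemblies of length $\ell$ and width $n-1$ to the maximal chains of length $\ell$ in $\tam_n$. The widths of the components are the amounts by which the front drops.
\end{thm}

\begin{proof}
Suppose the positions $1,\dots,n-1$ of a word are cut into segments $[c,d)$ in such a way that
\begin{equation}\label{eq:local}
\text{each position in a segment $[c,d)$ points into $(c,d]$ or to $\infty$.}
\end{equation}
Then all positions that point to a given finite $b$ lie in one segment. So the rule of Lemma \ref{lem:move} allows a move at $a\in[c,d)$ in the whole word if and only if it allows that move in $h_c\cdots h_{d-1}$, regarded as a word in its own right. The two moves have the same effect, provided that
\begin{equation}\label{eq:border}
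\text{if $a$ points to $d$, then $h_d=\infty$.}
\end{equation}

\emph{From assemblies to chains.} When an assembly is run, \eqref{eq:local} always holds for the segments occupied by its components. Suppose the component on $[c,d)$ moves at a position that points to $d$. This creates an infinite entry in that component, so it happens no earlier than the component's full move. Either $d=n$, or the next component to the right has already made its full move. In both cases $h_d=\infty$, so \eqref{eq:border} holds. The run is therefore a maximal chain.

The segments receive their first infinite entries in order from right to left, each at its left end. So the values taken by the front are $n$ and the left ends of the segments. This proves the statement about widths. It also shows that the chain determines the segments, and hence the components and the times at which they move. Thus running is injective.

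\emph{From chains to assemblies.} Given a maximal chain, let $n=d_0>d_1>\dots>d_k=1$ be the values of its front, and cut the positions into the segments $[d_j,d_{j-1})$. Let $d$ be one of the $d_j$ and let $a<d$. At a moment when the front is $d$, the entry $h_a$ is finite, so $a+h_a\le d$ by \eqref{eq:nest}. The same holds at all earlier times, since entries never decrease. At all later times $h_d=\infty$, so \eqref{eq:nest} still applies. Hence $a$ never points to a finite position beyond $d$.

This gives \eqref{eq:local}. It also gives \eqref{eq:border}: after a move at a position pointing to $d$, that position points to $d+h_d>d$, which must be $\infty$. Consequently each segment, observed at the times when it changes, traces a maximal chain of its own. Its first infinite entry appears at its left end $d_j$, when the front drops from $d_{j-1}$ to $d_j$. So these chains are irreducible, and their full moves occur from right to left. They form an assembly whose run is the given chain.
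\end{proof}

\section{The number of maximal chains of length $n+i$ in $\tam_n$}\label{sec:formula}

The \emph{excess} of a maximal chain is its length minus its width. A chain in $\chain_i(n)$ has excess $i+1$, and this is the sum of the excesses of its components. The only irreducible chain of width $1$ is $1\to\infty$, and the only one of width $2$ is \eqref{eq:triple}. We need just one estimate.

\begin{lem}\label{lem:length}
An irreducible chain of width $m$ and excess $e$ satisfies $m\le e+1$. If $m\ge2$, then $m\le 2e$, with equality exactly for the chain \eqref{eq:triple}.
\end{lem}

\begin{proof}
The path $\hat0$ has $m+1$ factors. Just before the full move there are only two, $P_1$ and $P_{m+1}$. A move lowers the number of factors by at most one, so at least $m-1$ moves precede the full move. After them all $m$ entries are still finite, so at least $m$ moves remain. Hence $m+e\ge2m-1$.

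If $m\ge2$, it follows that $e\ge1$ and $m\le e+1\le2e$. Equality throughout means $e=1$ and $m=2$.
\end{proof}

\begin{thm}[Nelson]\label{thm:main}
Let $i\ge-1$. For every $n\ge1$,
\begin{equation}\label{eq:main}
\#\chain_i(n)=\sum_{t=1}^{2i+3}\binom{n+i}{t+i}\,\#\nofull_i(t),
\end{equation}
and this is a polynomial in $n$ of degree $3i+3$. Its coefficients are given by
\begin{equation}\label{eq:inverse}
\#\nofull_i(n)=\sum_{t=1}^{n}(-1)^{n-t}\binom{n+i}{t+i}\,\#\chain_i(t).
\end{equation}
\end{thm}

\begin{proof}
Identify chains with assemblies by Theorem \ref{thm:decomp}. By Proposition \ref{prop:front}, plus-full-sets correspond to components of width $1$, that is, to singleton blocks. An assembly in $\chain_i(n)$ with $n-t$ singletons is specified by two choices. The first is the set of $t+i$ times that are not singletons. The second is an assembly on those times that has width $t-1$ and no singletons, which amounts to an element of $\nofull_i(t)$. Therefore
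\begin{equation}\label{eq:all}
\#\chain_i(n)=\sum_{t=1}^{n}\binom{n+i}{t+i}\,\#\nofull_i(t),
\end{equation}
and binomial inversion gives \eqref{eq:inverse}.

Summing the inequality $m\le2e$ of Lemma \ref{lem:length} over the components of a chain in $\nofull_i(t)$ gives $t-1\le2(i+1)$. So $\nofull_i(t)$ is empty for $t>2i+3$. As $\binom{n+i}{t+i}=0$ for $t>n$, equation \eqref{eq:all} becomes \eqref{eq:main}.

Equality $t=2i+3$ holds exactly when every component is \eqref{eq:triple}. Thus $\#\nofull_i(2i+3)$ is the number of partitions of $[3i+3]$ into triples:
\begin{equation}\label{eq:top}
\#\nofull_i(2i+3)=\frac{(3i+3)!}{6^{i+1}(i+1)!}>0 .
\end{equation}
Since $\binom{n+i}{t+i}$ has degree $t+i$ in $n$, the polynomial \eqref{eq:main} has degree $3i+3$.
\end{proof}

The proof also gives the leading coefficient, which is $1/(6^{i+1}(i+1)!)$. For example, a chain in $\chain_0(n)$ is one triple together with $n-3$ singletons, so $\#\chain_0(n)=\binom n3$, as in Table \ref{tab}.

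We close with the two formulas conjectured in \cite[Conjecture 5.10]{Nel17}.

\begin{cor}\label{cor:conj}
For $i\ge-1$ and $i\ge0$, respectively,
\[
\#\nofull_i(2i+3)=\prod_{j=1}^{i+1}\binom{3j-1}{2},
\qquad
\#\nofull_i(2i+2)=\frac i5\prod_{j=1}^{i+1}\binom{3j-1}{2}.
\]
\end{cor}

\begin{proof}
The product counts the partitions of $[3i+3]$ into triples, by repeatedly choosing the two companions of the largest remaining element. So the first formula is \eqref{eq:top}.

For a chain in $\nofull_i(2i+2)$, the nonnegative integers $2e-m$ of its components sum to $1$. Hence one component has $m=2e-1$, and all the others are \eqref{eq:triple}. Since $2\le m\le e+1$, the exceptional component has $e=2$ and $m=3$. This is impossible for $i=0$, as the formula requires.

Let $i\ge1$. The exceptional component attains the bound in Lemma \ref{lem:length}. So its first two moves each merge two factors without creating an infinite entry, and its last three moves each create one. By Lemma \ref{lem:move} there are exactly two such chains:
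\begin{gather*}
111\to211\to311\to\infty11\to\infty1\infty\to\infty\infty\infty,\\
111\to121\to321\to\infty21\to\infty\infty1\to\infty\infty\infty.
\end{gather*}
Choosing one of them, its block in $[3i+2]$, and a partition of the other $3i-3$ times into triples, we find
\[
\#\nofull_i(2i+2)=2\binom{3i+2}{5}\frac{(3i-3)!}{6^{i-1}(i-1)!}
=\frac i5\cdot\frac{(3i+3)!}{6^{i+1}(i+1)!}.\qedhere
\]
\end{proof}

\end{document}
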